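\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,url}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gal}{\mathrm{Gal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\title{Trinomials and dihedral Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Irreducible rational trinomials with dihedral Galois group are classical in degrees~$3$ and~$5$. We prove that there are none of odd degree ${n\ge 11}$, with no hypothesis on the coefficients or on the middle exponent, and that there is one of degree~$9$.
\end{abstract}

{\footnotesize
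\tableofcontents
}

\section{Introduction}

By a \textit{trinomial} we mean a polynomial
$$
f(t)=t^n+At^m+B\in\Q[t], \qquad n>m>0,\qquad AB\ne0 .
$$
We call a rational polynomial \textit{dihedral} if it is irreducible and its Galois group has an abelian subgroup~$H$ of index~$2$ such that every element outside~$H$ has order~$2$. When~$H$ is cyclic of order~$n$, this is the usual dihedral group~$D_n$ of order~$2n$. For instance, ${t^3-t-1}$ and ${t^5-5t+12}$ have groups~$D_3$ and~$D_5$. It is natural to ask whether the list goes on.

\begin{problem}
\label{prmain}
Are there dihedral trinomials of arbitrarily large prime degree or, more generally, of arbitrarily large odd degree?
\end{problem}

This is the first case of the question of which trinomials are solvable by radicals, because~$D_n$ is the smallest group that an irreducible trinomial of prime degree ${n\ge5}$ could have. The solvable groups are also the main case left by Feit~\cite{Fe80}. He showed that a non-solvable irreducible trinomial of prime degree~$n$ has group~$A_n$ or~$S_n$, unless~$n$ is~$7$,~$11$ or a Fermat prime.

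Dihedral polynomials of prime degree were studied by Jensen and Yui~\cite{JY82}. The dihedral quintics ${t^5+At+B}$ were parametrized by Roland, Yui and Zagier~\cite{RYZ82}, and their quadratic fields were determined by Spearman, Spearman and Williams~\cite{SSW}.

In higher degree, the results known to us are of two kinds. Those of the first kind fix the degree. Thus Angeli~\cite{An07} showed that for each prime ${n\ge7}$ there are finitely many irreducible solvable trinomials of degree~$n$, up to scaling; this does not say whether there are any. Those of the second kind restrict the coefficients. Osada~\cite{Os87} and Cohen, Movahhedi and Salinier~\cite{CMS97} impose coprimality conditions, Bouyacoub and Salinier~\cite{BS17} consider Eisenstein trinomials, and Garmi~\cite{Ga26} treats small coefficients.

In Sections~\ref{sreduced} and~\ref{snonreduced} we answer Problem~\ref{prmain} in the negative.

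\begin{theorem}
\label{thmain}
There is no dihedral trinomial of odd degree ${n\ge11}$. A dihedral trinomial of degree~$9$ has ${m\in\{3,6\}}$, and one of degree~$7$ has ${m\in\{1,6\}}$.
\end{theorem}

The bound~$11$ cannot be lowered, as we show in Subsection~\ref{ssnine}.

\begin{theorem}
\label{thnine}
The trinomial ${t^9+27t^3-72}$ is irreducible, with Galois group~$D_9$.
\end{theorem}

So the degrees $3$, $5$, $9$ occur, and~$7$ is the only odd degree that we do not decide. We prove nothing about even degrees. Remark~\ref{rlimits} explains what goes wrong in these two cases.

Complex multiplication supplies dihedral polynomials of large degree. Bilu, Luca and Pizarro-Madariaga~\cite{BLP} studied whether a singular modulus can be a root of a trinomial, possibly a reducible one. Theorem~\ref{thmain} applies to irreducible trinomials only, but it covers every generator of the field.

\begin{corollary}
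\label{cring}
Let~$j$ be a singular modulus of odd degree at least~$11$. Then no primitive element of $\Q(j)$ has a trinomial as its minimal polynomial.
\end{corollary}

In Section~\ref{sabelian} we pass to arbitrary class fields of quadratic fields, this time without a numerical value for the bound.

\begin{theorem}
\label{thabelian}
There is an absolute constant~$n_0$ such that no irreducible trinomial of odd degree ${n\ge n_0}$ has a root in an abelian extension of a quadratic field.
\end{theorem}

\paragraph{Plan of the article.}
Section~\ref{sgen} attaches an imaginary quadratic field~$K$ to a dihedral trinomial. In Section~\ref{sroots} we group the $p$-adic roots of a trinomial into \textit{clusters} and bound their size (the ``cluster inequality''). In Section~\ref{snonsplit} we deduce that, apart from a few cases of degree at most~$7$, only very special primes ramify in~$K$, while all prime divisors of ${m(n-m)}$ split in~$K$.

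In Section~\ref{sreduced} these two facts are shown to contradict quadratic reciprocity. This proves Theorem~\ref{thmain} for coprime~$m$ and~$n$. Section~\ref{snonreduced} removes the coprimality and gives the example of degree~$9$. Section~\ref{sabelian} combines the same local analysis with the bound of Burgess for the least quadratic non-residue.

\subsection{Some conventions}
\label{ssconv}
We always write ${k=n-m}$, and we call~$f$ \textit{reduced} if ${\gcd(m,n)=1}$. In that case $m$, $k$, $n$ are pairwise coprime.

The trinomial ${B^{-1}t^nf(1/t)}$ has the same splitting field as~$f$, with~$m$ and~$k$ interchanged. Hence, when~$n$ is odd, we may and shall assume that
$$
\text{$m$ is odd and $k$ is even}.
$$

Once a prime~$p$ is fixed,~$v$ is the valuation of~$\bar\Q_p$ with ${v(p)=1}$. For a positive integer~$N$ we call $p^{v(N)}$ its \textit{$p$-part}, and set ${N'=N/p^{v(N)}}$.

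\section{Generalities on dihedral trinomials}
\label{sgen}

This section contains the group theory that we need. The first statement allows slightly more than dihedral groups, in view of Section~\ref{sabelian}.

\begin{proposition}
\label{pgroup}
Let~$f$ be an irreducible trinomial of odd degree ${n\ge5}$, with splitting field~$L$. Assume that ${G=\Gal(L/\Q)}$ has an abelian subgroup~$H$ of index~$2$. Let~$K$ be the fixed field of~$H$, and~$\kappa$ the number of real roots of~$f$.
\begin{enumerate}
\item
\label{iregular}
The group~$H$ acts simply transitively on the roots. In particular, ${|H|=n}$.

\item
\label{iinvol}
The field~$K$ is imaginary, ${\kappa\in\{1,3\}}$, and every involution in~$G$ fixes exactly~$\kappa$ roots.

\item
\label{iorder}
We have ${\kappa\mid n}$. Every element of ${G\smallsetminus H}$ has order dividing~$2\kappa$, and every subfield of~$L$ abelian over~$\Q$ has degree at most~$2\kappa$.

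\item
\label{idihedral}
The trinomial~$f$ is dihedral if and only if ${\kappa=1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
A subgroup of index~$2$ in a transitive group has either one orbit or two orbits of equal size. As~$n$ is odd,~$H$ is transitive. Being abelian, it is simply transitive, which is item~\ref{iregular}. It follows that~$H$ is the only subgroup of index~$2$.

By Descartes' rule,~$f$ has at most two real roots of each sign. Since~$\kappa$ is odd, ${\kappa\in\{1,3\}}$. Thus ${\kappa<n}$, and complex conjugation~$\iota$ is an involution of~$G$. It lies outside~$H$, so~$K$ is imaginary. The Sylow $2$-subgroups have order~$2$, so every involution is conjugate to~$\iota$. This gives item~\ref{iinvol}.

Let~$C$ be the centralizer of~$\iota$ in~$H$, and let~$x$ be a real root. For ${h\in H}$, the root~$hx$ is real exactly when ${h\in C}$. Hence ${|C|=\kappa}$ and ${\kappa\mid n}$. Moreover, ${(h\iota)^2=h\cdot\iota h\iota}$ belongs to~$C$, so the order of~$h\iota$ divides~$2\kappa$. The endomorphism ${h\mapsto h(\iota h\iota)^{-1}}$ of~$H$ has kernel~$C$, and its image consists of commutators. Hence ${[G:[G,G]]\le2\kappa}$, and item~\ref{iorder} follows.

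If ${\kappa=1}$ then~$f$ is dihedral by item~\ref{iorder}. If ${\kappa=3}$ and~$h$ generates~$C$, then~$h\iota$ has order~$6$. This gives item~\ref{idihedral}.
\end{proof}

We call~$K$ the \textit{quadratic field of~$f$}. In the dihedral case the elements of ${G\smallsetminus H}$ will be called \textit{reflections}. Each of them fixes exactly one root.

\begin{lemma}
\label{lquotient}
Let $L/\Q$ be a Galois extension with group~$G$, and~$K$ a quadratic subfield. Assume that ${H=\Gal(L/K)}$ is abelian of odd order and that ${G\smallsetminus H}$ consists of involutions. Then the minimal polynomial of any irrational element of~$L$ is dihedral, and its splitting field contains~$K$.
\end{lemma}

\begin{proof}
The Galois group of this polynomial is $G/N$ for a proper normal subgroup~$N$. The elements of ${G\smallsetminus H}$ are conjugate to each other and generate~$G$, so~$N$ contains none of them. Thus ${N\subset H}$, and $H/N$ is the required subgroup.
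\end{proof}

\begin{proof}[Proof of Corollary~\ref{cring} (assuming Theorem~\ref{thmain})]
Let~$K$ be the field of complex multiplication. The ring class field $K(j)$ is abelian over~$K$, of degree ${[\Q(j):\Q]}$. It is Galois over~$\Q$, and complex conjugation acts on $\Gal(K(j)/K)$ by inversion; see \cite[Lemma~9.3 and Theorem~11.1]{Co13}. So Lemma~\ref{lquotient} applies.
\end{proof}

\section{Roots of trinomials and the cluster inequality}
\label{sroots}

In this section~$p$ is a prime and~$f$ is a reduced trinomial with~$n$ distinct roots in~$\bar\Q_p$. Nothing is assumed about its Galois group.

\subsection{Clusters}

Call ${x,y\in\bar\Q_p^\times}$ \textit{close} if ${v(y/x-1)>0}$. This is an equivalence relation, and it divides the roots of~$f$ into classes, the \textit{clusters}. We will often use the following fact:
\begin{equation}
\label{einertia}
\parbox{0.8\textwidth}{if an element~$\sigma$ of the inertia group fixes a root~$x$, then it preserves every cluster whose elements have valuation $v(x)$.}
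\end{equation}
Indeed, if ${v(y)=v(x)}$ then the units $y/x$ and ${\sigma(y)/x=\sigma(y/x)}$ have the same residue.

Set ${\delta=nv(A)-kv(B)}$. We say that~$p$ is \textit{balanced} if ${\delta=0}$, \textit{binomial} if ${\delta>0}$, and \textit{broken} if ${\delta<0}$. The last case is the one in which the Newton polygon of~$f$ has two sides.

\begin{proposition}
\label{pclusters}
\begin{enumerate}
\item
If~$p$ is balanced, all roots have the same valuation, and it is an integer. With at most one exception every cluster is a single root. An exceptional cluster has two elements, and there is none if ${p\mid mnk}$.

\item
If~$p$ is binomial, all roots have the same valuation. For a root~$x$, the residues of the quotients $y/x$, where~$y$ runs through all roots, are the roots of ${t^n-1}$ with their multiplicities. In particular, there are~$n'$ clusters, each of size $n/n'$.

\item
If~$p$ is broken, there are~$k$ \emph{big} roots, of valuation $v(A)/k$, and~$m$ \emph{small} roots, of a common larger valuation. The description in the previous item applies to the big roots with~$k$ in place of~$n$, and to the small roots with~$m$ in place of~$n$.
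\end{enumerate}
\end{proposition}

None of this is new. The balanced case underlies the work of Osada~\cite{Os87}, and the count of big and small roots is in \cite[Section~4.2]{BLP}. We give the short proof.

\begin{proof}
The valuations of the roots are read off the Newton polygon.

If ${\delta=0}$, the common valuation is ${v(B)/n=v(A)/k}$, which is an integer because ${\gcd(n,k)=1}$. Scaling~$t$ by a power of~$p$, we may assume that~$A$ and~$B$ are units. A multiple root~$\xi$ of the reduction of~$f$ is non-zero and satisfies
$$
n\xi^k+mA=0,\qquad \xi^m(\xi^k+A)=-B .
$$
At most one of $m,n,k$ is divisible by~$p$. The first equation excludes ${p\mid m}$ and ${p\mid n}$. If ${p\mid k}$, it gives ${\xi^k+A=0}$, which contradicts the second. So ${p\nmid mnk}$. The two equations now determine~$\xi^k$ and~$\xi^m$, and hence~$\xi$. Finally,~$\xi$ is a simple root of the derivative ${t^{m-1}(nt^k+mA)}$, so its multiplicity is~$2$.

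If ${\delta>0}$, then $x^{-n}f(xt)$ reduces to a monic binomial of degree~$n$ vanishing at~$1$, that is, to ${t^n-1}$. If ${\delta<0}$, then $x^{-n}f(xt)$ reduces to ${t^m(t^k-1)}$ for a big root~$x$, and $(Ax^m)^{-1}f(xt)$ reduces to ${t^m-1}$ for a small root~$x$. The remaining assertions follow.
\end{proof}

\subsection{The size of a cluster}

A large cluster forces large ramification. Counting the roots near~$1$ by means of Taylor coefficients is an idea of Lenstra~\cite{Le99}. For a trinomial two coefficients suffice.

\begin{proposition}[The ``cluster inequality'']
\label{pineq}
Assume that~$f$ splits over a finite extension of~$\Q_p$ with ramification index~$e$. If~$x$ belongs to a cluster of size~$r$, then
\begin{align}
\label{ecluster}
r&\le 2+e\,v(mnk/2),\\
\label{ederiv}
v(nx^n+mAx^m)&\ge\min\{v(x^n),v(Ax^m)\}+(r-1)/e .
\end{align}
\end{proposition}

\begin{proof}
We have ${f(xt)=x^n(t^n-1)+Ax^m(t^m-1)}$. Divide by whichever of~$x^n$ and~$Ax^m$ has the smaller valuation. We obtain
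$$
g(t)=a(t^n-1)+b(t^m-1),\qquad \min\{v(a),v(b)\}=0 .
$$
Write ${g(1+z)=c_1z+c_2z^2+\cdots}$. This polynomial has integral coefficients. It is divisible by ${z(z-z_1)\cdots(z-z_{r-1})}$, where ${v(z_i)\ge1/e}$, and the quotient again has integral coefficients. Hence
$$
v(c_1)\ge(r-1)/e,\qquad v(c_2)\ge(r-2)/e .
$$
The first estimate is~\eqref{ederiv}. Furthermore,
$$
c_1=an+bm,\qquad c_2=a\binom n2+b\binom m2,\qquad
\begin{vmatrix} n&m\\ \binom n2&\binom m2\end{vmatrix}=-\frac{mnk}2 .
$$
By Cramer's rule, $amnk/2$ and $bmnk/2$ belong to ${\Z c_1+\Z c_2}$. One of $a,b$ is a unit, so ${v(mnk/2)\ge(r-2)/e}$. This is~\eqref{ecluster}.
\end{proof}

\subsection{Roots in the field with $p^2$ elements}

Two roots of a reduced trinomial are determined by their quotient. An argument of this kind was used by Kelley and Owen~\cite{KO17} to count roots in finite fields. We apply it to a root and its conjugate.

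\begin{lemma}
\label{lfinite}
If ${a,b\in\F_p^\times}$, then ${t^n+at^m+b}$ has at most~$p$ distinct roots in ${\F_{p^2}\smallsetminus\F_p}$.
\end{lemma}

\begin{proof}
Let~$\xi$ be such a root and ${\theta=\xi^{p-1}}$. Then ${\theta^{p+1}=1}$ and ${\theta\ne1}$, which leaves~$p$ values for~$\theta$. Since ${\theta\xi=\xi^p}$ is also a root, we have
$$
(\theta^n-1)\xi^k+a(\theta^m-1)=0 .
$$
If ${\theta^n=1}$ then ${\theta^m=1}$ and ${\theta=1}$, which is not the case. So~$\theta$ determines~$\xi^k$. It then determines~$\xi^m$, by ${\xi^m(\xi^k+a)=-b}$, and therefore~$\xi$ itself.
\end{proof}

\section{Non-split primes}
\label{snonsplit}

In this section we find which primes can ramify in the quadratic field of a dihedral trinomial, and which divisors of~$mk$ can stay inert. Recall that~$m$ is odd and~$k$ is even.

\begin{proposition}
\label{pram}
Let~$f$ be a reduced dihedral trinomial of odd degree ${n\ge5}$, and let~$p$ ramify in its quadratic field. Then one of the following holds:
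\begin{enumerate}
\item $n$ is a power of~$p$;
\item ${m=1}$ and ${p\equiv1\pmod k}$;
\item $(n,m,p)$ is one of $(5,1,2)$, $(5,3,3)$, $(7,1,3)$.
\end{enumerate}
\end{proposition}

\begin{proposition}
\label{pinert}
Let~$f$ be a reduced dihedral trinomial of odd degree ${n\ge5}$, and let ${p\mid mk}$ be inert in its quadratic field. Then ${p=2}$, and $(n,m)$ is $(5,3)$ or $(7,1)$.
\end{proposition}

For ${(n,m)=(5,1)}$, Proposition~\ref{pram} is contained in~\cite{SSW}.

We keep the notation $L$, $G$, $H$, $K$ of Proposition~\ref{pgroup}. Given~$p$, we embed~$L$ in~$\bar\Q_p$. We denote by~$L_p$ the completion, by~$e$ its ramification index, and by ${D\subset G}$ the decomposition group.

\subsection{Broken primes}

The following lemma holds for both values of~$\kappa$.

\begin{lemma}
\label{lbroken}
Let~$f$ be as in Proposition~\ref{pgroup} and reduced, and let~$p$ be broken. Then ${D\cap H=\{1\}}$, so that~$L_p$ is the completion of~$K$. The $p$-part of~$mk$ is at most~$4$, and it is at most~$3$ if~$p$ is unramified in~$K$.
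\end{lemma}

\begin{proof}
The group ${D\cap H}$ acts freely on the~$m$ small roots and on the~$k$ big roots. Its order divides ${\gcd(m,k)=1}$. In particular, ${e\le2}$, and ${e=1}$ if~$p$ is unramified in~$K$.

Let~$p^j$ be the $p$-part of~$mk$, and assume that ${j\ge1}$. Then ${p\nmid n}$, and there is a cluster of size~$p^j$. By~\eqref{ecluster},
$$
p^j\le2+e\bigl(j-v(2)\bigr).
$$
For ${e=2}$ this gives ${p^j\in\{2,3,4\}}$, and for ${e=1}$ it gives ${p^j\in\{2,3\}}$.
\end{proof}

\subsection{Proof of Proposition~\ref{pram}}

The inertia group is not contained in~$H$, so it contains a reflection~$s$. Let~$x$ be the only root fixed by~$s$. An involution of a set of odd size has a fixed point. By~\eqref{einertia}, therefore, at most one cluster of valuation $v(x)$ has odd size.

A balanced prime has at least ${n-2\ge3}$ clusters of size~$1$, so~$p$ is not balanced. If~$p$ is binomial, then all~$n'$ clusters have odd size. Hence ${n'=1}$, and~$n$ is a power of~$p$.

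Now let~$p$ be broken. Since~$m$ is odd,~$x$ is small. The~$m'$ small clusters have odd size, so ${m'=1}$. By Lemma~\ref{lbroken} the residue field of~$L_p$ is~$\F_p$. It contains all roots of ${t^k-1}$, by Proposition~\ref{pclusters}. Thus
$$
m'=1,\qquad k'\mid p-1 .
$$
If ${p\nmid mk}$, this is the second alternative. Otherwise Lemma~\ref{lbroken} leaves three possibilities.
\begin{itemize}
\item If ${p=2}$, then ${m=1}$ and ${k\mid4}$, so ${n=5}$.
\item If ${p=3}$ and ${3\mid m}$, then ${m=3}$ and ${k=2}$.
\item If ${p=3}$ and ${3\mid k}$, then ${m=1}$ and ${k=6}$. \qed
\end{itemize}

\subsection{Proof of Proposition~\ref{pinert}}

As~$p$ is inert, a Frobenius element ${s\in D}$ lies outside~$H$ and is a reflection. It does not belong to the inertia group, so the residue field of~$L_p$ is~$\F_{p^2}$. Note also that
\begin{equation}
\label epsmall
p\le n-2 ,
\end{equation}
because ${p\le m}$, or ${p\le k/2}$, or ${p=2}$.

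Assume that~$p$ is balanced, and scale~$t$ so that~$A$ and~$B$ are units. Since ${p\mid mk}$, the roots have distinct residues. Only one root is fixed by~$s$, so ${n-1}$ of the residues lie in ${\F_{p^2}\smallsetminus\F_p}$. Lemma~\ref{lfinite} gives ${n-1\le p}$, whereas ${p\le n-2}$.

Assume that~$p$ is binomial, and let~$x$ be the root fixed by~$s$. Since ${p\nmid n}$, the residues of the quotients $y/x$ are the~$n$ distinct roots of ${t^n-1}$. All of them lie in~$\F_{p^2}$, and only one in~$\F_p$. Hence ${n\mid p^2-1}$ and ${\gcd(n,p-1)=1}$. So ${n\mid p+1}$, which again contradicts ${p\le n-2}$.

Thus~$p$ is broken. By Lemma~\ref{lbroken} we have ${e=1}$, and the $p$-part of~$mk$ is~$2$ or~$3$.

If ${p=2}$, then~$m$ and~$k/2$ divide ${|\F_4^\times|=3}$. They are coprime and ${n\ge5}$, so $(m,k)$ is $(3,2)$ or $(1,6)$. These are the stated exceptions.

It remains to exclude ${p=3}$. Suppose first that ${v(m)=1}$. A small root~$x$ lies in a cluster of size~$3$, and~\eqref{ederiv} gives
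$$
v(nx^k/A+m)\ge2 .
$$
If~$y$ is a big root, then ${v(x^k/A)=k\,v(x/y)\ge k\ge2}$, because $v(x/y)$ is a positive integer. Hence ${v(m)\ge2}$, a contradiction.

Suppose now that ${v(k)=1}$. Every big root~$x$ lies in a cluster of size~$3$. Since ${Ax^m=-x^n-B}$, inequality~\eqref{ederiv} gives
$$
v(k-mB/x^n)\ge2 .
$$
So~$x^n$ is close to $mB/k$. In addition,~$x^k$ is close to~$-A$. As ${\gcd(n,k)=1}$, any two big roots are close. (In the terminology of~\cite{Ga26}, they all lie in the unique ``magnetic disk''.) Hence ${k'=1}$, which is impossible because~$k$ is even. \qed

\section{Reduced trinomials}
\label{sreduced}

In this section we prove Theorem~\ref{thmain} for reduced trinomials, with an additional statement in degree~$7$.

\begin{theorem}
\label{threduced}
Let~$f$ be a reduced dihedral trinomial of odd degree ${n\ge7}$, with~$m$ odd. Then ${(n,m)=(7,1)}$. Moreover, the discriminant of its quadratic field is $-3R$, where~$R$ is a product of primes congruent to~$1$ modulo~$3$.
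\end{theorem}

Let ${\Delta<0}$ be the discriminant of the quadratic field~$K$.

If ${(n,m)=(7,1)}$ then, by Proposition~\ref{pram}, every prime divisor of~$\Delta$ is either~$3$ or congruent to~$1$ modulo~$6$. Were~$\Delta$ prime to~$3$, we would have ${\Delta\equiv-1\pmod3}$. Then~$3$ would be inert, contrary to Proposition~\ref{pinert}. This proves the second assertion.

From now on we assume that ${(n,m)\ne(7,1)}$ and look for a contradiction. By Propositions~\ref{pram} and~\ref{pinert}, every prime divisor of~$mk$ splits in~$K$. In particular,~$2$ splits. So~$\Delta$ is odd and square-free, and the character of~$K$ is the Jacobi symbol ${\chi(u)=\left(\frac u{|\Delta|}\right)}$. We have
\begin{equation}
\label{echi}
\chi(-1)=-1,\qquad \chi(u)=1\quad\text{for every positive divisor~$u$ of~$mk$}.
\end{equation}
Proposition~\ref{pram} also allows us to write ${|\Delta|=qR}$, with the following properties. Either ${q=1}$, or~$q$ is a prime and~$n$ is a power of~$q$. Furthermore, ${R\equiv1\pmod k}$, and ${R=1}$ unless ${m=1}$.

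\subsection{The case ${m>1}$}
Here ${|\Delta|=q}$ divides ${n=m+k}$. Hence ${\chi(k)=\chi(-m)}$, which contradicts~\eqref{echi}.

\subsection{The case ${m=1}$ and ${4\mid k}$}
Write ${k=2^ju}$ with~$u$ odd and ${j\ge2}$. We have ${R\equiv1\pmod4}$, so quadratic reciprocity gives ${\left(\frac uR\right)=\left(\frac Ru\right)=1}$. Also ${\left(\frac2R\right)^j=1}$, because either ${j=2}$ or ${R\equiv1\pmod8}$. Thus
$$
\left(\frac{-k}R\right)=1 .
$$
Since ${-k=1-n\equiv1\pmod q}$, we obtain ${\chi(-k)=1}$. This contradicts~\eqref{echi}.

\subsection{The case ${m=1}$ and ${4\nmid k}$}
Write ${k=2u}$ with ${u\ge3}$ odd. We claim that
\begin{equation}
\label{eseven}
n\equiv7\pmod8 .
\end{equation}
As in Swan~\cite{Sw62}, this comes from the $2$-adic square class of the discriminant. A reflection is a product of~$u$ transpositions, so it is an odd permutation. Hence~$K$ is generated by the square root of the discriminant of~$f$, which is
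\begin{equation}
\label{edisc}
-\bigl(n^nB^k+k^kA^n\bigr).
\end{equation}

Take ${p=2}$. If this prime were broken, Lemma~\ref{lbroken} would give ${L_p=\Q_2}$. Then~$\F_2$ would contain all roots of ${t^k-1}$, which is false because ${u\ge3}$. Therefore ${v(A^n)\ge v(B^k)}$. Since ${v(k^k)=k\ge3}$, the number~\eqref{edisc} is~$-n$ times a square in~$\Q_2$. It is also a square in~$\Q_2$, because~$2$ splits in~$K$. This proves~\eqref{eseven}.

By~\eqref{eseven} we have ${u\equiv3\pmod4}$, and quadratic reciprocity gives
$$
\left(\frac{-u}R\right)=\left(\frac Ru\right)=1 .
$$
If ${q>1}$, then~$n$ is a power of~$q$, so ${q\equiv7\pmod8}$ by~\eqref{eseven}. As ${-2u\equiv1\pmod q}$, we get
$$
\left(\frac{-u}q\right)=\left(\frac2q\right)=1 .
$$
Hence ${\chi(-u)=1}$, which once more contradicts~\eqref{echi}. Theorem~\ref{threduced} is proved. \qed

\begin{remark}
\label{rlimits}
\begin{enumerate}
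\item
The exception ${(n,m)=(7,1)}$ reflects the factorization
$$
t^7+27t=t(t^2+3)(t^2+3t+3)(t^2-3t+3),
$$
in which every quadratic factor has splitting field $\Q(\sqrt{-3})$. By Krasner's lemma, for any~$p$ and any~$B$ that is $p$-adically small enough, the Galois group of ${t^7+27t+B}$ over~$\Q_p$ is trivial or is generated by an involution with one fixed root. So the exceptional cases of degree~$7$ in Section~\ref{snonsplit} do occur locally. We do not know whether a dihedral trinomial ${t^7+At+B}$ exists.

\item
In even degree a reflection may have no fixed root. Then~\eqref{einertia} says nothing about it, and we have no analogue of Proposition~\ref{pram}.
\end{enumerate}
\end{remark}

\section{Non-reduced trinomials}
\label{snonreduced}

\subsection{Proof of Theorem~\ref{thmain}}

After Theorem~\ref{threduced}, only the following statement is missing.

\begin{proposition}
Let~$f$ be a dihedral trinomial of odd degree~$n$, and assume that ${d=\gcd(m,n)>1}$. Then ${d=3}$ and ${n=9}$.
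\end{proposition}

\begin{proof}
Write ${f(t)=g(t^d)}$. The trinomial~$g$ is reduced and irreducible, of odd degree at least~$3$. The field~$L$ contains the $d$-th roots of unity, as quotients of roots of~$f$. By Proposition~\ref{pgroup} we have ${\varphi(d)\le2}$. Hence ${d=3}$ and ${K=\Q(\sqrt{-3})}$.

Assume that ${\deg g\ge5}$. By Lemma~\ref{lquotient}, the trinomial~$g$ is dihedral, with the same quadratic field. By Theorem~\ref{threduced} its degree is~$5$ or~$7$.

Take ${p=2}$. This prime is inert in~$K$, so a Frobenius element is a reflection, and the residue field of~$L_p$ is~$\F_4$. Let~$x^3$ and~$y^3$ be roots of~$g$ of the same valuation, where $x,y$ are roots of~$f$. Then $y/x$ is a unit of~$L_p$, and its cube has residue~$1$. So roots of~$g$ of equal valuation are close.

By Proposition~\ref{pclusters}, this happens only if~$2$ is broken for~$g$, the middle exponent of~$g$ is~$1$, and ${\deg g-1}$ is a power of~$2$. Thus ${g(t)=t^5+At+B}$. But~$3$ ramifies in~$K$, which Proposition~\ref{pram} forbids for such a trinomial. Hence ${\deg g=3}$.
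\end{proof}

\subsection{Proof of Theorem~\ref{thnine}}
\label{ssnine}

Let ${g(t)=t^3+27t-72}$ and ${f(t)=g(t^3)}$. Every root of~$f$ has $3$-adic valuation $2/9$, so~$f$ is irreducible. Since~$g$ is increasing,~$f$ has exactly one real root~$x$.

Let~$\zeta$ be a primitive cube root of unity,~$\rho$ the real cube root of~$-9$, and ${M=\Q(\zeta,\rho)}$. The roots of~$g$ are
$$
X_i=\zeta^i\rho\,(1+\zeta^i\rho)\qquad(i=0,1,2).
$$
So~$M$ is the splitting field of~$g$, and ${x^3=X_0}$.

If ${a^3+b^3+c^3=0}$, then ${(a+b+c)^3=3(a+b)(b+c)(c+a)}$. Applied to the triples $(1,\rho,2\zeta)$ and $(1,\zeta\rho,2\zeta^2)$, this gives
\begin{align*}
(1+\rho+2\zeta)^3&=3(1+\rho)(\rho+2\zeta)(1+2\zeta),\\
(1+\zeta\rho+2\zeta^2)^3&=3\zeta(1+\zeta\rho)(\rho+2\zeta)(1+2\zeta^2).
\end{align*}
Since ${1+2\zeta^2=-(1+2\zeta)}$, we obtain
$$
\frac{X_1}{X_0}=\left(-\frac{1+\zeta\rho+2\zeta^2}{1+\rho+2\zeta}\right)^3 .
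$$
Thus $X_1/X_0$ and its complex conjugate $X_2/X_0$ are cubes in~$M$. Every root of~$f$ is therefore~$x$ times an element of~$M$, and ${L=M(x)}$ has degree at most~$18$. It contains~$\zeta$ and a field of degree~$9$, so its degree is exactly~$18$. The group ${H=\Gal(L/\Q(\zeta))}$ has order~$9$ and is abelian. By Proposition~\ref{pgroup}, the trinomial~$f$ is dihedral.

It remains to see that~$H$ is cyclic. Let~$\tau$ be the generator of $\Gal(L/M)$ with ${\tau(x)=\zeta x}$. It multiplies every root by~$\zeta$. Choose ${\sigma\in H\smallsetminus\langle\tau\rangle}$, and set ${w=x\,\sigma(x)\,\sigma^2(x)}$. Then~$\tau$ fixes~$w$, and ${w^3=X_0X_1X_2=72}$. If ${\sigma^3=1}$, then~$\sigma$ fixes~$w$ as well, so ${w\in\Q(\zeta)}$. But~$72$ is not a cube in a quadratic field. Hence~$\sigma$ has order~$9$. \qed

\section{Abelian extensions of quadratic fields}
\label{sabelian}

In this section we prove Theorem~\ref{thabelian}. The new case is that of three real roots. There the ramification is easier to control than before.

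\begin{proposition}
\label{pthree}
Let~$f$ be as in Proposition~\ref{pgroup} and reduced, with ${\kappa=3}$. Then ${K=\Q(\sqrt{-q})}$ for a prime ${q\equiv3\pmod4}$, and ${n=3q^j}$ with ${j\ge1}$.
\end{proposition}

\begin{proof}
We have ${3\mid n}$, so ${n\ge9}$ and ${3\nmid mk}$. Let~$p$ ramify in~$K$. The inertia group has even order, so it contains an involution~$s$, which fixes exactly three roots. If~$p$ were balanced, then~$s$ would fix at least ${n-2}$ roots, by~\eqref{einertia}.

Assume that~$p$ is broken. By Lemma~\ref{lbroken}, the $p$-part of~$mk$ is~$1$ if~$p$ is odd, and at most~$4$ if ${p=2}$. So the small clusters are single roots. As~$m$ is odd,~$s$ fixes one of them, and by~\eqref{einertia} it fixes them all. Hence ${m\le3}$, which means that ${m=1}$. Thus~$s$ fixes two big roots, and it preserves every big cluster. If~$p$ is odd, these clusters are single roots, and ${k=2}$. If ${p=2}$, the residue field is~$\F_2$, so ${k'=1}$ and ${k\le4}$. Both conclusions contradict ${n\ge9}$.

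So~$p$ is binomial. Each of the~$n'$ clusters has odd size and contains a root fixed by~$s$. Hence ${n'\le3}$, and $n/3$ is a power of~$p$. Only one prime has this property, and it is odd. Since~$K$ is imaginary, the result follows.
\end{proof}

We also need the theorem of Burgess~\cite{Bu57} that the least quadratic non-residue modulo an odd prime~$q$ is $O_\varepsilon\bigl(q^{1/(4\sqrt{\mathrm e})+\varepsilon}\bigr)$. The least non-residue is a prime, and ${1/(4\sqrt{\mathrm e})<4/25}$. This gives the following.

\begin{lemma}
\label{lburgess}
There is an absolute constant~$c$ such that every odd prime~$q$ has a prime quadratic non-residue ${p\le cq^{4/25}}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thabelian}]
Let~$f$ be an irreducible trinomial of odd degree ${n\ge5}$ with a root in an abelian extension of a quadratic field. The maximal abelian extension of that field is Galois over~$\Q$, so it contains~$L$. Hence~$G$ has an abelian subgroup of index at most~$2$. The group~$G$ itself is not abelian, since~$f$ has both real and non-real roots. So Proposition~\ref{pgroup} applies.

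The field~$L$ contains the roots of unity of order ${d=\gcd(m,n)}$. Hence ${\varphi(d)\le6}$ and ${d\le9}$. If ${f(t)=g(t^d)}$, then~$g$ is reduced and irreducible, and its roots lie in~$L$. It is therefore enough to bound~$n$ when~$f$ is reduced. If ${\kappa=1}$, this is done by Theorem~\ref{thmain}.

Assume that ${\kappa=3}$. Let~$q$ be as in Proposition~\ref{pthree}, and~$p$ as in Lemma~\ref{lburgess}. Then~$p$ is inert in~$K$. A Frobenius element lies outside~$H$, so its order divides~$6$, and the residue field of~$L_p$ has at most~$p^6$ elements. The roots have at most two valuations, so there are fewer than~$2p^6$ clusters.

Each cluster has at most~$3$ elements. For balanced~$p$ this follows from Proposition~\ref{pclusters}. For binomial~$p$ it holds because ${n=3q^j}$ and ${p\ne q}$. For broken~$p$ it follows from Lemma~\ref{lbroken}. Consequently
$$
n\le6p^6\le6c^6n^{24/25},
$$
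and~$n$ is bounded by an absolute constant.
\end{proof}

\end{document}
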